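\documentclass[10pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.1em,itemsep=0.15em,topsep=0.25em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{The exact threshold for the inducibility of blowup graphs}
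\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H^{(h)}$ be the graph obtained from a $k$-vertex graph $H$ by replacing every vertex with $h$ twins. Chen and Liu proved that if $h$ is large in terms of $H$, and $n$ is large in terms of $H$ and $h$, then the $n$-vertex graphs with the most induced copies of $H^{(h)}$ are blowups of $H$. We find the optimal bound on $h$ for every large $k$, and we remove the assumption on $n$. Once $h$ exceeds an absolute constant, the conclusion holds for all $n\ge kh$ provided that
\[
 h>\frac{\ln(k+1)}{k\ln(1+1/k)},
\]
which is exactly the threshold for the complete graph $K_k$. The only possible exception is a matching together with one isolated vertex, for which we give a slightly stronger condition that is necessary and sufficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many induced copies of a graph $F$ can a graph on $n$ vertices contain? Write $I(F,G)$ for the number of sets $X\subseteq V(G)$ with $G[X]\cong F$, and put
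\[
 I(F,n)\coloneqq\max\{I(F,G):v(G)=n\}.
\]
A graph attaining this maximum is \emph{extremal} for $F$, and the limit of $I(F,n)/\binom n{v(F)}$ is the \emph{inducibility} of $F$.

The problem goes back to Pippenger and Golumbic~\cite{PG}. Iterated blowups are asymptotically optimal for the $5$-cycle, by Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP}, and for almost all graphs, by the work of Yuster~\cite{Yuster} and Fox, Huang and Lee~\cite{FHL}. For complete multipartite $F$, Brown and Sidorenko~\cite{BS} showed that some extremal graph is complete multipartite.

This paper concerns the case in which $F$ is itself a blowup. A \emph{blowup} of $H$ has a non-empty independent part for each vertex of $H$; two parts are completely joined if the corresponding vertices are adjacent, and have no edges between them otherwise. The blowup with all parts of size $h$ is denoted by $H^{(h)}$. Put
\[
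 t_k\coloneqq\frac{\ln(k+1)}{k\ln(1+1/k)}=\ln k+O\Big(\frac{\ln k}{k}\Big).
\]
Refining an asymptotic result in~\cite{BS}, Bollob\'as, Egawa, Harris and Jin~\cite{BEHJ} proved that for large $n$ the $k$-partite Tur\'an graph is extremal for $K_k^{(h)}$ if $h>1+\ln k$, and is not extremal if $h<t_k$. The theorem of Liu, Ma and Zhu~\cite{LMZ} on the inducibility of Tur\'an graphs shows that $t_k$ is the exact threshold for $K_k$. For other base graphs, the following question was raised in~\cite{BEHJ}.

\begin{question}[\cite{BEHJ}]
Which graphs $H$ admit an integer $h$ such that all sufficiently large extremal graphs for $H^{(h)}$ are blowups of $H$?
\end{question}

Hatami, Hirst and Norine~\cite{HHN} showed that asymptotically every graph does. Chen and Liu made this exact.

\begin{theorem}[\cite{CL}]\label{thm:CL}
For every graph $H$ there is $h_*(H)$ such that, for $h\ge h_*(H)$ and $n\ge n_0(H,h)$, all $n$-vertex extremal graphs for $H^{(h)}$ are blowups of $H$.
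\end{theorem}

No explicit value of $h_*$ or $n_0$ is given in~\cite{CL}. The most one could hope for, in terms of $k=v(H)$, is that $h>t_k$ and $n\ge kh$ always suffice. We prove this for all $h$ above an absolute constant, except that one graph of each odd order has a threshold of its own. For odd $k$, let $M_k$ consist of $(k-1)/2$ disjoint edges and one isolated vertex. Define
\[
 \theta_{k,h}(y)\coloneqq(k+1)\Big((1+y)^h-\frac{y^h}2\Big)\Big(\frac{k}{k+1+y}\Big)^{kh},
 \qquad
 \Theta_{k,h}\coloneqq\max_{0\le y\le1}\theta_{k,h}(y).
\]
Note that $h>t_k$ is equivalent to $\theta_{k,h}(0)<1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $h_0$ with the following property. Let $H$ be a graph on $k\ge1$ vertices, and let $h\ge h_0$ be an integer with $h>t_k$. If $H\cong M_k$, assume also that $\Theta_{k,h}\le1$. Then, for every $n\ge kh$, every $n$-vertex extremal graph for $H^{(h)}$ is a blowup of $H$.
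\end{theorem}

For $n<kh$ there are no copies of $H^{(h)}$, so the range of $n$ is complete. The two conditions relating $h$ and $k$ are also best possible. Part~(a) below is the known obstruction from~\cite{BS,BEHJ}.

\begin{proposition}\label{prop:sharp}
Let $h\ge2$. In each of the following cases, no sufficiently large blowup of $H$ is extremal for $H^{(h)}$:
\begin{enumerate}
\item $H=K_k$ and $h\le t_k$;
\item $k$ is odd, $H=M_k$ and $\Theta_{k,h}>1$.
\end{enumerate}
\end{proposition}

Let $h_*(k)$ be the least integer that can serve as $h_*(H)$ in Theorem~\ref{thm:CL} for all $k$-vertex graphs $H$. A graph is \emph{twin-free} if its vertices have distinct neighbourhoods.

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item For all sufficiently large $k$ we have $h_*(k)=\lfloor t_k\rfloor+1$, unless $k$ is odd and $\Theta_{k,\lfloor t_k\rfloor+1}>1$. In that case $h_*(k)=\lfloor t_k\rfloor+2$, and $t_k$ lies within $O(k^{-2}\ln k)$ of an integer.
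\item If $H$ is twin-free and the hypotheses of Theorem~\ref{thm:main} hold, then for every $n\ge kh$,
\[
 I(H^{(h)},n)=\prod_{i=0}^{k-1}\binom{\lfloor(n+i)/k\rfloor}{h},
\]
and the extremal graphs are exactly the blowups of $H$ whose part sizes differ by at most one.
\end{enumerate}
\end{corollary}

Two points are left open. Our $h_0$ is effective but very large, and we do not know whether $h_0=2$ works. Also, although $\Theta_{k,h}>\theta_{k,h}(0)$ for all $h\ge2$, we do not know whether there are integers $k,h$ with $\theta_{k,h}(0)<1<\Theta_{k,h}$. Thus the exceptional case of Corollary~\ref{cor:main}(a) may be empty.

The proofs in~\cite{HHN,CL} first show that an extremal graph is close to a blowup of $H$ in edit distance. We instead take a smallest counterexample $G$ and study a uniformly random induced copy $X$ of $H^{(h)}$ in it. The basic operations are classical: deleting vertices, cloning vertices, and Zykov symmetrization~\cite{Zykov}, as used for inducibility in~\cite{PG,BS,CL}. Applied to many vertices at once, they show that $X$ obeys tail bounds of Poisson type, and that any two neighbourhoods in $G$ are either equal or far apart.

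Next we compare twins in $G[X]$ with twins in $G$. If a vertex often acquires a new twin in $G[X]$, then it has a large Voronoi cell in the neighbourhood metric, so there are few such vertices. It follows that every copy misses a large twin class of $G$. A typical such class is missed with probability at most about $\e^{-h}$, which already gives a contradiction unless $k\sim\e^h$.

Finally, when $k\sim\e^h$ all these estimates are nearly tight. This forces $G$ to have exactly $k+1$ large twin classes, forming a regular graph. If $G$ has no other vertices, then $h>t_k$ implies that each class is missed with probability less than $1/(k+1)$, which is impossible. Otherwise the regular graph is a perfect matching, $H\cong M_k$, and a direct computation ends the proof.

Section~\ref{sec:prelim} sets up the counterexample and proves the estimates on $X$. Section~\ref{sec:proof} determines the structure of $G$ and proves the three results above.

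\section{Preliminaries}\label{sec:prelim}

Two vertices are \emph{twins} if they have the same neighbourhood; in particular, twins are non-adjacent. Let $H,k,h$ satisfy the hypotheses of Theorem~\ref{thm:main}, and put $F\coloneqq H^{(h)}$, $m\coloneqq kh$ and $I(j)\coloneqq I(F,j)$. The graph $F$ has $r\le k$ twin classes, and their sizes are positive multiples of $h$. Since $k+1<(1+1/k)^{kh}<\e^h$, we have
\begin{equation}\label{eq:size}
 k<\e^h\qquad\text{and}\qquad m<h\e^h.
\end{equation}

Throughout, $h$ is sufficiently large. Asymptotic notation refers to $h\to\infty$ and is uniform in all other parameters. The letter $\xi$ stands for $\e^{-ch}$, where $c>0$ is an absolute constant that may change from one occurrence to the next. For example, $\sqrt\xi$ and $\e^{o(h)}\xi$ are again at most $\xi$. We write $a=b\pm\xi$ for $|a-b|\le\xi$.

Every blowup of $F$ is a blowup of $H$. Suppose, for a contradiction, that some extremal graph $G$ on $n\ge m$ vertices is not a blowup of $F$, and choose $n$ as small as possible. Then $n>m$. We keep $G$ fixed until the proof of Theorem~\ref{thm:main} is complete, and write $V\coloneqq V(G)$.

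A \emph{copy} is a vertex set inducing $F$. In probabilities and expectations, $X$ is a uniformly random copy in $G$. The twin classes of $G$ are called \emph{blocks}, and those of $G[X]$ are called the \emph{classes} of $X$. Two distinct vertices in one class are \emph{mates}, and they are \emph{foreign mates} if they lie in different blocks. For $x,y\in V$, put
\[
 U(x,y)\coloneqq N_G(x)\sd N_G(y).
\]
This set is a union of blocks. We use the following facts without further comment. Distinct $x,y\in X$ are mates if and only if $X\cap U(x,y)=\emptyset$. If they are not mates, then $U(x,y)$ contains a whole class of $X$. The intersection of $X$ with a block lies in a single class. No copy meets every block, since otherwise $G$ would be a blowup of that copy.

\begin{lemma}\label{lem:growth}
The following statements hold.
\begin{enumerate}
\item $I(j+1)\le(1-\frac m{j+1})^{-1}I(j)$ for all $j\ge m$.
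\item $I(j)\le(1-\frac m{j+k})I(j+1)$ for $m\le j<n$.
\item $\EE|X\cap B|\le(|B|+1)m/n$ for every block $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows by deleting a random vertex. Now let $B$ be a twin class of size $b$ in any graph containing a copy, and let $\nu_B$ be the average number of vertices that a copy has in $B$. Whether a set is a copy depends only on its part outside $B$ and on its number of vertices in $B$. Hence adding a twin to $B$ multiplies the number of copies having $t\le b$ vertices in $B$ by $\binom{b+1}t/\binom bt=(1-\frac t{b+1})^{-1}$. By convexity, the total number of copies is multiplied by at least $(1-\frac{\nu_B}{b+1})^{-1}$. Applying this to $G$ and comparing with~(a) gives~(c).

For~(b), an extremal graph on $j$ vertices is a blowup of $F$, by the minimality of $n$. Its $r\le k$ twin classes satisfy $\sum_B\nu_B=m$ and $\sum_B(|B|+1)\le j+k$. Add a twin to a class with $\nu_B/(|B|+1)\ge m/(j+k)$.
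\end{proof}

Put $\rho\coloneqq m/(n+k)$, and define the \emph{mass} of $S\subseteq V$ by $\mu(S)\coloneqq\rho|S|$. Then $\mu(V)<m$ and
\begin{equation}\label{eq:rho}
 \rho\le\frac mn=\frac{\rho}{1-\rho/h}\le\rho\Big(1+\frac{2\rho}h\Big).
\end{equation}
At most $I(n-|S|)$ copies miss $S$. So Lemma~\ref{lem:growth}(b) gives, for all $S\subseteq V$ and $x\in V$,
\begin{equation}\label{eq:miss}
 \PP(X\cap S=\emptyset)\le(1-\rho)^{|S|}
 \qquad\text{and}\qquad
 \PP(x\in X)\ge\rho.
\end{equation}
We also need the sharper bound
\begin{equation}\label{eq:sharp-miss}
 \PP(X\cap S=\emptyset)\le\Big(1-\frac{\mu(S)}m\Big)^{m(1+\rho/2)}\le\e^{-(1+\rho/2)\mu(S)}.
\end{equation}
To see it, we may assume $n-|S|\ge m$. The probability is then at most $\prod_{l=1}^{|S|}(1-a_l)$, where $a_l=m/(n+k-l)\ge\rho$. Now use $1-a_l\le\e^{-(1+\rho/2)a_l}$ and $\sum_la_l\ge m\int_0^{|S|}\frac{ds}{n+k-s}=-m\ln(1-\mu(S)/m)$.

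Define the \emph{distance} $d(x,y)\coloneqq\mu(U(x,y))$. The next lemma is a quantitative form of Zykov symmetrization.

\begin{lemma}\label{lem:zykov}
If $x$ and $y$ lie in different blocks, then
\[
 \PP(x,y\in X\text{ and }x,y\text{ are not mates})\ge\frac{d(x,y)}{n^2m}.
\]
\end{lemma}

\begin{proof}
For the moment let $x,y$ be any two distinct vertices. Among the copies containing both, let $s$ be the number in which they are mates and $s'$ the number of the others. Let $G_{xy}$ be obtained from $G$ by deleting $y$ and reinserting it as a twin of $x$, and let $T_{xy}$ count the copies in $G_{xy}$ containing both vertices. In the inequality $I(F,G_{xy})+I(F,G_{yx})\le2I(F,G)$, the copies containing at most one of $x,y$ cancel. Hence $T_{xy}+T_{yx}\le2s+2s'$. The $s$ copies in which $x,y$ are mates survive in both graphs, so
\[
 T_{xy}\le s+2s'.
\]

Suppose that a copy $X$ in $G$ contains $x$ but not $y$, and let $x'$ be one of the at least $h-1$ mates of $x$. Then $X'=(X\setminus\{x'\})\cup\{y\}$ is counted by $T_{xy}$, and each $X'$ arises from at most $n$ pairs $(X,x')$. So at most $(1+\frac{2n}{h-1})(s+s')\le n(s+s')$ copies contain $x$. By~\eqref{eq:miss},
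\begin{equation}\label{eq:pair}
 \PP(x,y\in X)\ge\rho/n\qquad\text{for all }x,y\in V.
\end{equation}

Now let $U\coloneqq U(x,y)\ne\emptyset$. If the copy $X$ above meets $U$, then so does $X'$ for at least $h-2$ choices of $x'$. Such an $X'$ is not one of the $s$ surviving copies, so there are at most $2s'$ possibilities for it. Also, at most $s'$ copies contain $x,y$ and meet $U$. Thus at most $(1+\frac{2n}{h-2})s'\le ns'$ copies contain $x$ and meet $U$. On the other hand, \eqref{eq:pair} gives
\[
 \PP(x\in X,\ X\cap U\ne\emptyset)\ge\frac1m\sum_{z\in U}\PP(x,z\in X)\ge\frac{d(x,y)}{nm}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense}
We have $\rho\le3/4$.
\end{lemma}

\begin{proof}
Otherwise $n<4m/3$, so $n4^{-h}<3/4$ by~\eqref{eq:size}. By Lemma~\ref{lem:zykov}, every non-empty $U(x,y)$ contains a class of some copy, and so has at least $h$ vertices. By~\eqref{eq:miss}, the probability that a given vertex $x$ lies in $X$ and has a foreign mate is at most $n4^{-h}<\PP(x\in X)$. Hence every block contains a class of some copy and has at least $h$ vertices. Then $X$ misses some block with probability at most $n4^{-h}<1$, a contradiction.
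\end{proof}

The following inequality is our main source of tail bounds.

\begin{lemma}\label{lem:reweight}
For every $J\subseteq V$ and every $f:V\setminus J\to[0,\infty)$,
\[
 \EE\Big[\mathbf 1_{J\subseteq X}\prod_{x\in X\setminus J}f(x)\Big]
 \le(\e^5\rho)^{|J|}\prod_{f(x)<1}\big(1-\rho+\rho f(x)\big)\cdot
 \exp\Big(\rho(1+5\rho)\sum_{f(x)>1}(f(x)-1)\Big).
\]
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq(1-m/n)^{-1}$. By~\eqref{eq:rho} and Lemma~\ref{lem:dense},
\begin{equation}\label{eq:gamma}
 (1-\rho)^{-1}\le\gamma=1+\frac{\rho}{1-\rho-\rho/h}\le1+\rho(1+5\rho)\le1+5\rho.
\end{equation}
First let $J=\emptyset$. Given $g:V\to\mathbb Z_{\ge0}$, replace each vertex $x$ by $g(x)$ twins. The new graph has at least $I(n)\,\EE\prod_{x\in X}g(x)$ copies. It has $n+a-b$ vertices, where $a=\sum_{g(x)>1}(g(x)-1)$ and $b=|g^{-1}(0)|$. By Lemma~\ref{lem:growth} and~\eqref{eq:gamma},
\[
 \EE\prod_{x\in X}g(x)\le\frac{I(n+a-b)}{I(n)}\le\gamma^a(1-\rho)^b.
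\]
Choose the values $g(x)\in\{\lfloor f(x)\rfloor,\lceil f(x)\rceil\}$ independently with means $f(x)$, and average. On the right, a vertex with $f(x)<1$ contributes the factor $1-\rho+\rho f(x)$, and any other vertex contributes at most $\e^{(\gamma-1)(f(x)-1)}$. This proves the case $J=\emptyset$. For general $J$, apply this case with $f$ extended by the value $1/\rho$ on $J$.
\end{proof}

When applying the lemma, we take $f=1$ wherever it is not specified. Taking $f=0$ on $S$ gives
\begin{equation}\label{eq:rooted-miss}
 \PP(J\subseteq X,\ X\cap S=\emptyset)\le(\e^5\rho)^{|J|}\e^{-(1+\rho/2)\mu(S)}.
\end{equation}

\begin{lemma}\label{lem:gap}
If $x$ and $y$ lie in different blocks, then $d(x,y)\ge\eps h$, where $\eps\coloneqq\e^{-9}$.
\end{lemma}

\begin{proof}
Suppose that $0<\delta\coloneqq d(x,y)<\eps h$. If $x,y\in X$ are not mates, then $X$ has at least $h-1$ vertices in $U(x,y)\setminus\{x,y\}$. Apply Lemma~\ref{lem:reweight} with $J=\{x,y\}$ and $f=h/\delta$ on this set. Together with Lemma~\ref{lem:zykov} and $n\le m/\rho$, it gives
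\[
 \frac{\delta\rho^2}{m^3}\le\e^{10}\rho^2\Big(\frac\delta h\Big)^{h-1}\e^{5h}.
\]
Hence $1\le\e^{10}m^3\eps^{h-2}\e^{5h}\le\e^{28}h^3\e^{-h}$, a contradiction.
\end{proof}

Next we show that blocks of mass noticeably below $h$ rarely supply a whole class.

\begin{lemma}\label{lem:light}
Let $h^{-1/3}\le\eta\le1/2$, and let $Q$ be a union of blocks, each of mass at most $(1-\eta)h$.
\begin{enumerate}
\item If $B\subseteq Q$ is a block and $|J|\le3$, then $\PP(J\subseteq X,\ |X\cap B|\ge h)=O(\rho^{|J|})\e^{-\eta^2h/8}$.
\item If $|J|\le2$, then
\[
 \PP(J\subseteq X,\ Q\text{ contains a class of }X)=O(\rho^{|J|})(1+\mu(Q))^2\big(\e^{-\eps h}+\e^{-\eta^2h/8}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), let $b\coloneqq|B\setminus J|$; we may assume $b\ge h-3$. Replace each vertex of $J$ by $\lceil1/\rho\rceil$ twins, and add $s\coloneqq\lfloor\eta h/(2\rho)\rfloor$ twins to $B\setminus J$. By Lemma~\ref{lem:growth}(a) and~\eqref{eq:gamma}, the new graph has $O(\gamma^s)I(n)$ copies. Put
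\[
 \alpha\coloneqq\frac{h-3}{b+s}\ge\frac{\rho(1-3/h)}{1-\eta/2}\ge\frac mn+\frac{\rho\eta}4.
\]
For each $t$ with $h-3\le t\le b$, the copies that contain $J$ and have $t$ vertices in $B\setminus J$ multiply by at least $\rho^{-|J|}\binom{b+s}t/\binom bt\ge\rho^{-|J|}(1-\alpha)^{-s}$. The probability in~(a) is therefore $O(\rho^{|J|})(\gamma(1-\alpha))^s$. Since $\gamma(1-\alpha)\le1-\rho\eta/4$, part~(a) follows.

For~(b), suppose first that a class inside $Q$ has vertices $u,v$ in different blocks. Then $X$ contains $J\cup\{u,v\}$ and misses $U(u,v)$. Summing~\eqref{eq:rooted-miss} over $u,v\in Q$ and using Lemma~\ref{lem:gap} bounds this case by $O(\rho^{|J|})(2+\mu(Q))^2\e^{-\eps h}$. Otherwise the class lies in one block and contains some $u\in Q\setminus J$. Apply~(a) to $J\cup\{u\}$ and sum over $u$.
\end{proof}

For $x\in V$, define the exceptional set
\[
 D(x)\coloneqq\{y\ne x:\PP(x,y\in X)\le\rho^2/h\}.
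\]
Outside this set, the constant $\eps$ in Lemma~\ref{lem:gap} improves to $1-o(1)$.

\begin{lemma}\label{lem:far}
For every $x\in V$ we have $\mu(D(x))<6$. If $y\notin D(x)$ lies in a different block from $x$, then $d(x,y)\ge h-h^{2/3}$.
\end{lemma}

\begin{proof}
If $\mu(D(x))\ge6$, choose $S\subseteq D(x)$ with $6\le\mu(S)\le7$. Splitting according to whether $X$ meets $S$, and using~\eqref{eq:rooted-miss}, we get $\PP(x\in X)\le\rho/\e+7\rho/h<\rho$. This contradicts~\eqref{eq:miss}.

Now suppose that $0<d(x,y)<h-h^{2/3}$. If $x,y\in X$, then $U(x,y)$ is disjoint from $X$ or contains a class. Bound the first case by~\eqref{eq:rooted-miss} and Lemma~\ref{lem:gap}, and the second by Lemma~\ref{lem:light}(b) with $\eta=h^{-1/3}$. We obtain $\PP(x,y\in X)=O(\rho^2h^2)\e^{-h^{1/3}/8}$, so $y\in D(x)$.
\end{proof}

Apply~\eqref{eq:rooted-miss} with $J=\{x,y\}$ and $S=U(x,y)$, and sum over $y$. By Lemmas~\ref{lem:gap} and~\ref{lem:far}, for all $x\in V$ and $Q\subseteq V$,
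\begin{equation}\label{eq:mate}
 \PP(x\in X\text{ and }x\text{ has a foreign mate in }Q)
 =O(\rho)\Big(\e^{-\eps h}+\mu(Q)\,\e^{-(1+\rho/2)(h-h^{2/3})}\Big).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

We first show that every copy misses a large block. We then condition on the missed block to estimate the masses of all blocks. These estimates leave only one possibility for $G$ and $H$, which we exclude by counting.

\subsection{Every copy misses a large block}

For $x\in V$, put
\[
 \tau(x)\coloneqq\rho^{-1}\,\PP(x\in X\text{ and }x\text{ has a foreign mate}).
\]
This function is constant on each block. Let $c_0\coloneqq\eps/100$.

\begin{proposition}\label{prop:voronoi}
If $\e^{-c_0h/3}\le\beta\le1$, then $\tau\ge\beta$ on at most $\e^{2h^{2/3}}/\beta$ blocks.
\end{proposition}

\begin{proof}
If $\rho\ge1/500$, then \eqref{eq:size} and~\eqref{eq:mate} with $Q=V$ give $\tau\le\e^{-c_0h}$ everywhere. So assume $\rho<1/500$.

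\begin{claim}\label{claim:closer}
Let $x,x'$ lie in different blocks. The probability that $x\in X$ and $x$ has a foreign mate $y$ with $d(y,x')\le d(y,x)$ is at most $\rho\e^{-c_0h}$.
\end{claim}

\begin{proof}
Let $Q\coloneqq U(x,x')$ and $q\coloneqq\mu(Q)\ge\eps h$. Lemma~\ref{lem:reweight} with $J=\{x\}$ and $f=4/5$ on $Q\setminus J$ gives
\[
 \PP(x\in X,\ |X\cap Q|\le4q/5)=O(\rho)(5/4)^{4q/5}\e^{-q/5}=O(\rho)\e^{-q/50}.
\]
Foreign mates in $D(x)$ contribute $O(\rho)\e^{-\eps h}$, by~\eqref{eq:mate}.

Now fix $y\notin D(x)$, outside the block of $x$, with $d(y,x')\le d(y,x)$. We may assume that $x,y$ are non-adjacent, as otherwise they are never mates. Since $U(x',y)=U(x,y)\sd Q$, the set $Q'\coloneqq Q\setminus U(x,y)$ has mass at most $q/2$. Apply Lemma~\ref{lem:reweight} with $J=\{x,y\}$, with $f=0$ on $U(x,y)$ and $f=2$ on $Q'\setminus J$. The probability that $x,y$ are mates in $X$ and $|X\cap Q|>4q/5$ is
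\[
 O(\rho^2)\,\e^{-d(x,y)}\,2^{-4q/5}\,\e^{0.505q}=O(\rho^2)\,\e^{-h+h^{2/3}-q/25},
\]
where we used Lemma~\ref{lem:far}. As $\rho n<h\e^h$, the sum over $y$ is $O(\rho h)\e^{h^{2/3}-q/25}$. Adding the three contributions proves the claim.
\end{proof}

Suppose that $x_1,\dots,x_t$ lie in different blocks and satisfy $\tau(x_i)\ge\beta$, where $t=\lceil\e^{2h^{2/3}}/\beta\rceil$. The cells
\[
 C_i\coloneqq\{y\in V:d(y,x_i)<d(y,x_j)\text{ for all }j\ne i\}
\]
are disjoint, so $\mu(C_i)\le m/t$ for some $i$. Use Claim~\ref{claim:closer} for the foreign mates of $x_i$ outside $C_i$, and~\eqref{eq:mate} for those inside. This gives
\[
 \beta\le\tau(x_i)\le t\e^{-c_0h}+O\big(\e^{-\eps h}+h\e^{h^{2/3}}/t\big)=o(\beta),
\]
a contradiction.
\end{proof}

Call a block \emph{small} if its mass is at most $h/2$, and \emph{large} otherwise. Let $B_1,\dots,B_\ell$ be the large blocks. Let $\ell'$ be the number of small blocks, and let $W$ be their union. If $x\in X$ has no foreign mate, then its block contains its class. So~\eqref{eq:miss} and Lemma~\ref{lem:light}(a), with $\eta=1/2$, show that $\tau\ge1/2$ on $W$. By Proposition~\ref{prop:voronoi},
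\begin{equation}\label{eq:few-small}
 \ell'\le\e^{o(h)}\qquad\text{and}\qquad\mu(W)\le\e^{o(h)}.
\end{equation}
Call a copy \emph{anchored} if each of its classes meets a large block. Lemma~\ref{lem:light}(b) now gives
\begin{equation}\label{eq:anchored}
 \PP(J\subseteq X,\ X\text{ is not anchored})\le\xi\rho^{|J|}\qquad\text{for }|J|\le2.
\end{equation}

The \emph{pattern} of a vertex is the set of $i\in[\ell]$ such that the vertex is adjacent to $B_i$. Let $V_\sigma$ be the set of vertices with pattern $\sigma$, and let $\pi_i$ be the pattern of the vertices of $B_i$.

\begin{lemma}\label{lem:patterns}
Each $V_\sigma$ is either a single large block or a union of small blocks of total mass at most $h/2$. Moreover, $\ell>r$, and every copy misses a large block.
\end{lemma}

\begin{proof}
If $x,y\in V_\sigma$ lie in different blocks, then $U(x,y)\subseteq W$. Thus a copy containing both either misses $U(x,y)$ or is not anchored. By~\eqref{eq:rooted-miss}, Lemma~\ref{lem:gap} and~\eqref{eq:anchored}, we have $\PP(x,y\in X)\le\xi\rho^2$, so $y\in D(x)$. Consequently, if $V_\sigma$ has vertices $x,x'$ in different blocks, then $V_\sigma\subseteq D(x)\cup D(x')$ and $\mu(V_\sigma)<12$. This proves the first assertion. In particular, $\pi_1,\dots,\pi_\ell$ are distinct.

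Anchored copies exist, and each meets at least $r$ large blocks. So $\ell\ge r$. Suppose that $\ell=r$, so that every anchored copy meets all large blocks. As no copy meets every block, there is a vertex $z\in W$. By~\eqref{eq:miss} and~\eqref{eq:anchored}, it lies in an anchored copy, where it has a mate in a large block. These mates have the same pattern, contrary to the first assertion. Hence $\ell>r$. A copy meeting all large blocks would have at least $\ell$ classes, so there is no such copy.
\end{proof}

\subsection{Conditioning on the missed block}

For $i\in[\ell]$, put
\[
 \mu_i\coloneqq\mu(B_i),\qquad p_i\coloneqq\PP(X\cap B_i=\emptyset),\qquad\nu_i\coloneqq\EE|X\cap B_i|.
\]
Then $p_i\le\e^{-\mu_i}\le\e^{-h/2}$, and $\sum_ip_i\ge1$ by Lemma~\ref{lem:patterns}. By~\eqref{eq:miss}, Lemma~\ref{lem:growth}(c) and~\eqref{eq:rho}, we have $\mu_i\le\nu_i\le(\mu_i+\rho)(1+2\rho/h)$. Therefore
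\begin{equation}\label{eq:mu-nu}
 \min\{h,\nu_i-5\rho\}\le\mu_i\le\nu_i.
\end{equation}
Let $\cE_i$ be the event that $X$ is anchored and $B_i$ is the only large block that it misses. These events are disjoint.

\begin{lemma}\label{lem:tight}
We have $k\ge(1-\xi)\e^h$, $\rho\le\xi$, $\ell\le(1+\xi)\e^h$ and $\sum_ip_i\le1+\xi$. Moreover, there is a set $\cG\subseteq[\ell]$ of size at least $(1-\xi)\e^h$ such that every $i\in\cG$ satisfies
\begin{equation}\label{eq:good}
 \mu_i=h\pm\xi\qquad\text{and}\qquad\PP(\cE_i)\ge(1-\xi)\e^{-h}.
\end{equation}
\end{lemma}

\begin{proof}
Call $i$ \emph{pure} if $\tau<\e^{-c_0h/3}$ on $B_i$. By Proposition~\ref{prop:voronoi}, at most $\e^{h/4}$ indices are not pure. They contribute at most $\e^{-h/4}$ to $\sum_ip_i$.

Let $i$ be pure with $\mu_i\le h$. If $0<|X\cap B_i|<h$, then a vertex of $B_i$ has a foreign mate, which has probability at most $h\e^{-c_0h/3}$. Thus $\nu_i\ge h-\xi$. By~\eqref{eq:mu-nu}, every pure $i$ therefore has $\mu_i\ge h-5\rho-\xi$. It follows that there are at most $k\e^{\rho+\xi}$ pure indices, and by~\eqref{eq:sharp-miss} each has $p_i\le\e^{-h-\rho h/3+\xi}$. Hence
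\[
 1\le\sum_ip_i\le\e^{-h/4}+k\,\e^{-h-\rho h/4+\xi}.
\]
Since $k<\e^h$, the first four assertions follow.

The number of large blocks missed by $X$ is always at least one and has mean at most $1+\xi$. So it equals one with probability at least $1-\xi$. Using also~\eqref{eq:anchored}, we can fix $\zeta=\e^{-ch}$ such that $\ell\le(1+\zeta)\e^h$, every pure $i$ has $\PP(\cE_i)\le(1+\zeta)\e^{-h}$, and $\sum_{i\text{ pure}}\PP(\cE_i)\ge1-\zeta$. Then there are at least $(1-2\zeta)\e^h$ pure indices, and
\[
 \sum_{i\text{ pure}}\big((1+\zeta)\e^{-h}-\PP(\cE_i)\big)\le4\zeta.
\]
So all but $4\sqrt\zeta\,\e^h$ of the pure indices satisfy $\PP(\cE_i)\ge(1-\sqrt\zeta)\e^{-h}$. Let these form $\cG$. For $i\in\cG$, purity gives $\mu_i\ge h-\xi$, and $\PP(\cE_i)\le\e^{-\mu_i}$ gives $\mu_i\le h+\xi$.
\end{proof}

\begin{remark*}
So far we have used only that all twin classes of $F$ have at least $h$ vertices and that the number $k=v(F)/h$, which need not be an integer, is less than $\e^h$. Hence there is an absolute $c>0$ such that the following holds for large $h$. If all twin classes of a graph $F$ have at least $h$ vertices and $v(F)\le(1-\e^{-ch})h\e^h$, then every extremal graph on at least $v(F)$ vertices is a blowup of $F$.
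\end{remark*}

Condition~\eqref{eq:good} says that the bound $\PP(\cE_i)\le\e^{-\mu_i}$ is almost attained. Thus we lose almost nothing in Lemma~\ref{lem:reweight} by conditioning on $\cE_i$.

\begin{lemma}\label{lem:conditional}
Let $i$ satisfy~\eqref{eq:good}, and let $Q\subseteq V\setminus B_i$ have mass at most $3h$. Let $Z$ be distributed as $|X\cap Q|$ conditioned on $\cE_i$. Then
\[
 \EE Z=\mu(Q)\pm\xi\qquad\text{and}\qquad\PP\big(|Z-\mu(Q)|\ge h/3\big)\le\xi.
\]
If $Z$ is always a multiple of $h$, then $\mu(Q)$ is within $\xi$ of a multiple of $h$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reweight} with $J=\emptyset$, with $f=0$ on $B_i$ and $f=1+t$ on $Q$, and divide by $\PP(\cE_i)$. Since $\rho\le\xi$, there is $\zeta=\e^{-ch}$ such that
\[
 \EE(1+t)^Z\le\e^{t\mu(Q)+\zeta}\qquad\text{for }-1<t\le1.
\]
By Jensen's inequality, $\ln(1+t)\,\EE Z\le t\mu(Q)+\zeta$. The choices $t=\pm\sqrt\zeta$ give the first estimate. Markov's inequality with $t=\pm1/20$ gives the second. The choice $t=1$ gives $\PP(Z\ge z)\le2^{-z}\e^{3h+1}$, so $\EE Z^2=O(h^2)$.

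If $Z$ is always a multiple of $h$, then by the second estimate it takes a single value $jh\le3h$ with probability at least $1-\xi$. The Cauchy--Schwarz inequality gives $\EE Z=jh\pm\xi$, and the last assertion follows.
\end{proof}

The classes of $X$ are easy to describe on $\cE_i$:
\begin{equation}\label{eq:classes}
 \text{on $\cE_i$, distinct $x,y\in X$ are mates if and only if their patterns agree outside $i$.}
\end{equation}
Indeed, mates agree on every block met by $X$. Conversely, if $x,y$ are not mates, then $U(x,y)$ contains a class, and this class meets some $B_j$ with $j\ne i$.

\begin{lemma}\label{lem:masses}
We have $\mu(W)\le\xi$, and $\mu_j\ge h-\xi$ for every $j\in[\ell]$.
\end{lemma}

\begin{proof}
Let $V_\sigma$ be non-empty with mass at most $h$. The sets $V_{\sigma\sd\{i\}}$, $i\in\cG$, are disjoint unions of blocks. Also $|\cG|>1+(\ell-|\cG|)+\ell'$, by Lemma~\ref{lem:tight} and~\eqref{eq:few-small}. So there is $i\in\cG$ such that $B_i\ne V_\sigma$ and $V_{\sigma\sd\{i\}}$ is either empty or a block $B_j$ with $j\in\cG$.

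Put $Q\coloneqq(V_\sigma\cup V_{\sigma\sd\{i\}})\setminus B_i$. Its mass is $\mu(V_\sigma)$ or $\mu(V_\sigma)+h\pm\xi$. By~\eqref{eq:classes}, on $\cE_i$ the set $X\cap Q$ is empty or a class, so its size is a multiple of $h$. By Lemma~\ref{lem:conditional}, $\mu(V_\sigma)$ is within $\xi$ of $0$ or $h$. Both assertions now follow from Lemma~\ref{lem:patterns} and~\eqref{eq:few-small}.
\end{proof}

Call $\{j,j'\}\subseteq[\ell]\setminus\{i\}$ an \emph{$i$-pair} if $\pi_j\sd\pi_{j'}=\{i\}$. By~\eqref{eq:classes}, on $\cE_i$ each class meets either one large block or the two blocks of an $i$-pair. Hence
\begin{equation}\label{eq:pairs}
 \text{if $\PP(\cE_i)>0$, then there are exactly $\ell-1-r$ $i$-pairs.}
\end{equation}
The edge-isoperimetric inequality for the cube states that $\ell$ vertices of a hypercube span at most $\frac12\ell\log_2\ell$ edges; see~\cite{Hart}. Applied to $\pi_1,\dots,\pi_\ell$, it gives $|\cG|(\ell-1-r)\le\frac12\ell\log_2\ell$. Therefore
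\begin{equation}\label{eq:ell-r}
 \ell-r=O(h).
\end{equation}

If every copy meeting $B_j$ had at least $h$ vertices there, we would have $\nu_j\ge h(1-p_j)$. We measure the failure of this inequality by
\[
 \delta_j\coloneqq\max\{0,\ h(1-p_j)-\nu_j\}.
\]

\begin{lemma}\label{lem:deficit}
We have $\sum_{j\in[\ell]}\delta_j\le\xi$.
\end{lemma}

\begin{proof}
We have $h(1-p_j)-\nu_j=\EE Y_j$, where $Y_j\coloneqq(h-|X\cap B_j|)\mathbf 1_{X\cap B_j\ne\emptyset}$. The variable $Y_j$ is positive only if some class meets both $B_j$ and another block. For any copy, at most $\ell+\ell'$ blocks are distributed among $r$ classes, so this happens for at most $s\coloneqq2(\ell+\ell'-r)$ indices $j$. By~\eqref{eq:few-small} and~\eqref{eq:ell-r}, $s\le\e^{o(h)}$.

Fix $i\in\cG$. By~\eqref{eq:classes}, we have $Y_j\le0$ throughout $\cE_i$ unless $j\ne i$ and $V_{\pi_j\sd\{i\}}\setminus B_i\ne\emptyset$. There are at most $2(\ell-1-r)+\ell'\le s$ such indices $j$. For each of them, Lemmas~\ref{lem:conditional} and~\ref{lem:masses} give $\EE[Y_j\mid\cE_i]\le\xi$. Here we take $Q=B_j$ if $\mu_j\le3h$, and otherwise a subset of $B_j$ with mass between $h$ and $3h$.

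Finally, the event that no $\cE_i$ with $i\in\cG$ occurs has probability at most $\xi$, by Lemma~\ref{lem:tight}. Splitting each $\EE Y_j$ over these events and summing the positive parts, we get
\[
 \sum_j\delta_j\le\sum_{i\in\cG}\PP(\cE_i)\,s\xi+hs\xi\le\xi.\qedhere
\]
\end{proof}

\subsection{Reduction to a matching}

We now use the exact form of the hypothesis $h>t_k$.

\begin{lemma}\label{lem:exact}
For every $j\in[\ell]$ we have $p_j<\e^{4\delta_j-\rho h/5}/(k+1)$.
\end{lemma}

\begin{proof}
We may assume $p_j>0$. Let $p\coloneqq1/(k+1)$ and $\psi(t)\coloneqq-m\ln(1-t/m)$. The function $\psi$ is increasing, $\psi(t)\ge t$, and $\psi'\le2$ on $[0,h]$. The hypothesis $h>t_k$ says precisely that
\[
 \psi\big(h(1-p)\big)=kh\ln(1+1/k)>-\ln p.
\]
Put $g\coloneqq h(1-p_j)-\delta_j\le\min\{h,\nu_j\}$. By~\eqref{eq:mu-nu}, $\mu_j\ge g-5\rho$. As $\psi(\mu_j)\ge h/2$, inequality~\eqref{eq:sharp-miss} gives
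\[
 -\ln p_j\ge(1+\rho/2)\psi(\mu_j)\ge\psi(g)-10\rho+\rho h/4\ge\psi(g)+\rho h/5.
\]
Comparing $g$ with $h(1-p)$, we obtain
\[
 \ln(p_j/p)<2h\max\{0,p_j-p\}+2\delta_j-\rho h/5.
\]
This proves the lemma if $p_j\le p$. If $p_j>p$, then $2h(p_j-p)\le2hp_j\ln(p_j/p)\le\frac12\ln(p_j/p)$, because $p_j\le\e^{-h/2}$. Hence $\ln(p_j/p)<4\delta_j-2\rho h/5$, which also suffices.
\end{proof}

Let $\Gamma$ be the graph on $[\ell]$ in which $i$ has neighbourhood $\pi_i$. Thus $G-W$ is a blowup of $\Gamma$.

\begin{proposition}\label{prop:regular}
We have $\ell=k+1$ and $\rho h\le\xi/k$. Every $i\in[\ell]$ satisfies $\mu_i=h\pm\xi$ and $p_i=(1\pm\xi)/k$. Moreover, $\Gamma$ is regular, $H$ is twin-free, and $\Gamma-i\cong H$ for every $i$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:deficit} and~\ref{lem:exact},
\begin{equation}\label{eq:sum}
 1\le\sum_jp_j<\e^{-\rho h/5}\,\frac{\ell+\xi}{k+1},
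\end{equation}
so $\ell\ge k+1$. On the other hand,
\[
 kh\ge\sum_j\nu_j\ge h\ell-h\sum_jp_j-\sum_j\delta_j\ge h(\ell-1)-\xi.
\]
Thus $\ell=k+1$. Now~\eqref{eq:sum} gives $\rho h\le\xi/k$ and $\sum_jp_j\le1+\xi/k$. Repeating these two summations over $j\ne i$ gives
\[
 p_i\ge1-\frac{k+\xi}{k+1}\qquad\text{and}\qquad\mu_i\le\nu_i\le kh-\sum_{j\ne i}\nu_j\le h+\xi.
\]
With Lemmas~\ref{lem:masses} and~\ref{lem:exact}, this proves the estimates on $\mu_i$ and $p_i$.

The probability that $X$ misses two large blocks is at most $\sum_jp_j-1\le\xi/k$. If $X$ is not anchored, then $|X\cap W|\ge h$. By Lemma~\ref{lem:reweight} with $f=\e^2$ on $W$, this has probability $O(\e^{-2h})\le\xi/k$. Hence every $i\in[\ell]$ satisfies~\eqref{eq:good}.

Fix $i$. There are $O(h)$ $i$-pairs $\{j,j'\}$, and each has $\mu(B_j\cup B_{j'})=2h\pm\xi$. By Lemma~\ref{lem:conditional}, some copy $X$ in $\cE_i$ has more than $h$ vertices in each of these unions. In this copy, the class belonging to an $i$-pair has at least $2h$ vertices, and every other class has at least $h$. These lower bounds add up to $(\ell-1)h=|X|$, so they are all attained. Therefore $F\cong G[X]\cong(\Gamma-i)^{(h)}$.

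In particular, the number of edges of $\Gamma-i$ does not depend on $i$, so $\Gamma$ is regular. A regular graph has no $i$-pairs. Thus $\Gamma-i$ is twin-free, and $r=k$ by~\eqref{eq:pairs}. So $H$ is twin-free too. Both graphs are obtained from $F$ by keeping one vertex of each twin class, and hence $\Gamma-i\cong H$.
\end{proof}

\begin{proposition}\label{prop:matching}
The graph $\Gamma$ is a perfect matching, $H\cong M_k$, and all vertices of $W$ are isolated in $G$.
\end{proposition}

\begin{proof}
Every copy has $k$ classes of size $h$, and meets at most $k$ large blocks. If $W=\emptyset$, then every copy meets exactly $k$ blocks, each in $h$ vertices. Then all $\delta_j$ vanish, and Lemma~\ref{lem:exact} gives $\sum_jp_j<1$, a contradiction. So $W\ne\emptyset$.

Let $z\in W$ have pattern $\sigma$. Let $A$ be the set of $i\in[\ell]$ for which there is an index $j(i)\ne i$ with $\pi_{j(i)}=\sigma\sd\{i\}$. We claim that $|A|\ge0.9k$.

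An anchored copy meets at least $k$ large blocks, so it belongs to some $\cE_i$. If it contains $z$, then $z$ has a mate in a large block, whose pattern differs from $\sigma$ by Lemma~\ref{lem:patterns}. By~\eqref{eq:classes}, we have $i\in A$, and this block is $B_{j(i)}$. Replacing $z$ by any unused vertex of $B_{j(i)}$ gives another copy missing $B_i$. There are at least $|B_{j(i)}|-h$ choices, and each resulting copy arises at most $h$ times. Hence
\[
 \PP(z\in X,\ \cE_i)\le\frac{hp_i}{|B_{j(i)}|-h}=\frac{\rho hp_i}{\mu_{j(i)}-\rho h}\le(1+\xi)\frac\rho k.
\]
By~\eqref{eq:miss} and~\eqref{eq:anchored}, these probabilities sum over $i\in A$ to at least $(1-\xi)\rho$. The claim follows.

The indices $j(i)$, $i\in A$, are distinct. None lies in $\sigma$, since $j(i)\notin\pi_{j(i)}$ and $j(i)\ne i$. So the common degree $|\sigma\sd\{i\}|$ of $\Gamma$ is at most $|\sigma|+1\le0.1k+2$. An element $l\in\sigma$ would be adjacent in $\Gamma$ to $j(i)$ for every $i\in A\setminus\{l\}$, and would have degree at least $0.9k-1$. Therefore $\sigma=\emptyset$, and $\Gamma$ is $1$-regular. Thus $k$ is odd and $H\cong\Gamma-i\cong M_k$.

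As $z$ was arbitrary, no vertex of $W$ has a neighbour outside $W$. Any two vertices of $W$ are then at distance at most $\mu(W)<\eps h$. By Lemma~\ref{lem:gap} they are twins, and so they are non-adjacent.
\end{proof}

\subsection{Completing the proofs}

We need one counting formula. Let $k$ be odd, and take a perfect matching on $[k+1]$ in which $i'$ denotes the partner of $i$. Blow it up with parts of sizes $b_1,\dots,b_{k+1}$, and add $w$ isolated vertices. An induced copy of $M_k^{(h)}$ takes a $K_{h,h}$ from all but one of the complete bipartite components. Its other vertices form an independent $h$-set in the union of the remaining component and the isolated vertices. The number of copies is therefore
\begin{equation}\label{eq:count}
 \sum_{i=1}^{k+1}\bigg(\binom{b_{i'}+w}h-\frac12\binom wh\bigg)\prod_{j\ne i,i'}\binom{b_j}h.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
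By Proposition~\ref{prop:matching}, we have $H\cong M_k$, so $\Theta_{k,h}\le1$ by hypothesis. Also $I(F,G)$ is given by~\eqref{eq:count} with $b_j=|B_j|$ and $w=|W|$. Put
\[
 a\coloneqq\frac{h-1}2,\qquad x_j\coloneqq b_j-a,\qquad z\coloneqq w+1,\qquad\varphi(t)\coloneqq(1+t)^h-\frac{t^h}2.
\]
By Lemma~\ref{lem:masses} and Proposition~\ref{prop:regular}, $\rho x_j=h\pm\xi$ and $\rho z\le\xi$. The AM--GM inequality gives $h!\binom{b_j}h\le x_j^h$ and $h!\binom{b_j+w}h\le(x_j+w)^h\le(x_j+z)^h-hx_j^{h-1}$. Moreover,
\[
 z^h-h!\binom wh\le z^h-\max\{0,z-h\}^h\le h^2z^{h-1}\le hx_j^{h-1}.
\]
Hence $h!\big(\binom{b_j+w}h-\frac12\binom wh\big)\le x_j^h\varphi(z/x_j)$.

Let $x$ be the mean of the $x_j$, and write $x_j=x(1+u_j)$ and $y\coloneqq z/x$. Then $\sum_ju_j=0$, $|u_j|\le\xi$ and $y\le\xi$. From~\eqref{eq:count},
\[
 (h!)^kI(F,G)\le x^{kh}\prod_j(1+u_j)^h\sum_ig(u_i,u_{i'}),
 \qquad\text{where}\quad g(s,t)\coloneqq(1+s)^{-h}\varphi\Big(\frac y{1+t}\Big).
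\]
Put $S\coloneqq\sum_ju_j^2$. The product is at most $\e^{-hS/3}$. We have $g(0,0)=\varphi(y)\ge1$, and the second derivatives of $g$ are $O(h^2)$ for $|s|,|t|\le1/h$. The linear terms in Taylor's formula cancel in the sum, which is thus at most $(k+1)\varphi(y)(1+O(h^2S/k))$. Since $k\ge\e^h/2$, we conclude that
\[
 (h!)^kI(F,G)\le(k+1)\varphi(y)x^{kh}=\theta_{k,h}(y)\Big(\frac{(k+1+y)x}k\Big)^{kh}.
\]
Here $(k+1+y)x=n-(k+1)a+1$. With $L\coloneqq n/k-a$, this gives
\begin{equation}\label{eq:final}
 (h!)^kI(F,G)\le\Big(L-\frac{a-1}k\Big)^{kh}.
\end{equation}

Now let $G'$ be an $n$-vertex blowup of $H$ whose part sizes $n_1,\dots,n_k$ differ by at most one. Then $(h!)^kI(F,G')$ is at least the product of the $kh$ numbers $n_j-l$, where $j\in[k]$ and $0\le l<h$. These numbers have mean $L$ and lie within $h$ of it, and $L=h/\rho-1-a\ge h/(2\rho)$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, their geometric mean is at least
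\[
 L\e^{-h^2/L^2}\ge L-\frac{h^2}L\ge L-2\rho h\ge L-\frac1k,
\]
where the last step uses Proposition~\ref{prop:regular}. Comparing with~\eqref{eq:final}, we get $I(F,G')>I(F,G)$. This contradicts the extremality of $G$.
\end{proof}

For the remaining two proofs, note that if $H$ is twin-free, then an induced copy of $H^{(h)}$ in a blowup of $H$ must meet all $k$ parts, each in one of its twin classes. So a blowup with part sizes $n_1,\dots,n_k$ summing to $n$ has exactly
\begin{equation}\label{eq:blowup-count}
 \prod_{j=1}^k\binom{n_j}h\le\frac{(n/k)^{kh}}{(h!)^k}
\end{equation}
copies.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix $k$ and $h$, and let $n\to\infty$. Both $K_k$ and $M_k$ are twin-free, so it suffices to beat the right-hand side of~\eqref{eq:blowup-count}.

In~(a) we have $\theta_{k,h}(0)\ge1$. Equality would mean $k^{kh}=(k+1)^{kh-1}$, which is impossible as $k$ and $k+1$ are coprime. The $(k+1)$-partite Tur\'an graph has $(\theta_{k,h}(0)+o(1))(n/k)^{kh}/(h!)^k$ copies of $K_k^{(h)}$, as required.

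In~(b), choose $y$ with $\theta_{k,h}(y)>1$. In~\eqref{eq:count}, take $b_j=n/(k+1+y)+O(1)$ and $w=yn/(k+1+y)+O(1)$. This gives $(\theta_{k,h}(y)+o(1))(n/k)^{kh}/(h!)^k$ copies of $M_k^{(h)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $k\ge2$. The AM--GM inequality, applied to $1+y$ and $k-1$ copies of $k/(k-1)$, shows that $\Theta_{k,h}\le(k+1)(1-1/k)^{(k-1)h}$. Hence $\Theta_{k,h}\le1$ whenever
\[
 h\ge\frac{\ln(k+1)}{(k-1)\ln\frac k{k-1}}=t_k+O\Big(\frac{\ln k}{k^2}\Big).
\]
For large $k$, this covers all $h\ge\lfloor t_k\rfloor+2$, and also $\lfloor t_k\rfloor\ge\max\{2,h_0\}$. Part~(a) now follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}.

For~(b), Theorem~\ref{thm:main} reduces the problem to maximizing the product in~\eqref{eq:blowup-count}. The ratio $\binom{b+1}h/\binom bh$ is strictly decreasing for $b\ge h$. So the product is largest exactly when the part sizes differ by at most one.
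\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y, and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
\emph{European J. Combin.}, 52:47--58, 2016.

\bibitem{BEHJ}
B.~Bollob\'as, Y.~Egawa, A.~Harris, and G.~Jin.
The maximal number of induced $r$-partite subgraphs.
\emph{Graphs Combin.}, 11(1):1--19, 1995.

\bibitem{BS}
J.~I. Brown and A.~Sidorenko.
The inducibility of complete bipartite graphs.
\emph{J. Graph Theory}, 18(6):629--645, 1994.

\bibitem{CL}
W.~Chen and X.~Liu.
Exact extremal constructions for the inducibility of blowup graphs.
arXiv:2606.06202, 2026.

\bibitem{FHL}
J.~Fox, H.~Huang, and C.~Lee.
A solution to the inducibility problem for almost all graphs.
Manuscript, 2017.

\bibitem{Hart}
S.~Hart.
A note on the edges of the $n$-cube.
\emph{Discrete Math.}, 14:157--163, 1976.

\bibitem{HHN}
H.~Hatami, J.~Hirst, and S.~Norine.
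The inducibility of blow-up graphs.
\emph{J. Combin. Theory Ser. B}, 109:196--212, 2014.

\bibitem{LMZ}
X.~Liu, J.~Ma, and T.~Zhu.
The inducibility of Tur\'an graphs.
arXiv:2601.10548, 2026.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\bibitem{Yuster}
R.~Yuster.
On the exact maximum induced density of almost all graphs and their inducibility.
\emph{J. Combin. Theory Ser. B}, 136:81--109, 2019.

\bibitem{Zykov}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
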